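\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\ep{\varepsilon}
\def\dimh{\operatorname{dim}_{\mathrm H}}
\def\dimp{\operatorname{dim}_{\mathrm P}}
\def\dimb{\overline{\operatorname{dim}}_{\mathrm B}\,}
\def\Dim{\operatorname{Dim}}
\def\osc{\operatorname{osc}}
\def\diam{\operatorname{diam}}

\title{Optimal Hausdorff and packing dimension theorems\\ for the images of heavy-tailed random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
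Let $X$ be a random field from $\R^N$ to $\R^d$ which satisfies a small ball estimate of index $H$ and a local maximal inequality of index $H$ with tail exponent $\beta$. We prove that $\dimp X(E)=H^{-1}\Dim_{Hd}E$ almost surely for every analytic set with $\Dim_{Hd}E<\beta H$. If $X$ consists of independent $m$-dimensional blocks and $\beta\ge m$, then this formula and its Hausdorff counterpart hold for every analytic set. This solves a problem of Shieh and Xiao (2010). For $\beta<m$ we obtain upper bounds for both dimensions, and construct a continuous self-similar field which attains them for each analytic set, apart from countably many values of $\beta$. We also remove the maximal inequality from the dimension theorems for image measures. For bounded self-similar $\alpha$-stable fields with stationary increments and independent coordinates, the formulas for sets hold when $\alpha\ge1$ and can fail for every $\alpha<1$.
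\end{abstract}

\section{Introduction}

The dimensions of the images of a random field measure the roughness of its sample functions. For Gaussian fields they can usually be read off from the uniform modulus of continuity. Fields with heavy tails have exceptional times at which they are much rougher than at a fixed time, and one has to decide whether these times enlarge the image.

Let $X=\{X(t),t\in\R^N\}$ take values in $\R^d$. We call $X$ \emph{$H$-SSSI} if $X(c\,\cdot)\stackrel d=c^HX(\cdot)$ and $X(t+\cdot)-X(t)\stackrel d=X(\cdot)-X(0)$ for all $c>0$ and $t\in\R^N$. For fractional Brownian motion of index $H$ and an analytic set $E\subset\R^N$,
\begin{align}
\dimh X(E)&=\min\Big\{d,\frac1H\dimh E\Big\}\quad\text{a.s.},\label{H}\\
\dimp X(E)&=\frac1H\Dim_{Hd}E\quad\text{a.s.};\label{P}
\end{align}
see Kahane (1985) and Xiao (1997). Here $\Dim_a$ is the packing dimension profile of Falconer and Howroyd (1997).

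Shieh and Xiao (2010) studied these formulas under a local maximal inequality (C1), with tail exponent $\beta$, and a small ball estimate (C2). They proved the analogous formulas for image measures. They also proved \eqref{H} when $\dimh E<\beta H$. They obtained \eqref{P} only for fields that are uniformly H\"older of every order below $H$, and left open the problem of finding $\dimp X(E)$ under (C1) and (C2).

The later work that we know of uses H\"older continuity or a special law. Falconer (2017), Burrell (2020) and Angelini (2026) treat random H\"older maps, Balka (2016) treats Gaussian fields with drift, and Khoshnevisan, Schilling and Xiao (2012) treat L\'evy processes. Ayache, Roueff and Xiao (2009) found the Hausdorff dimensions of the images of linear fractional stable sheets.

In this paper we determine what (C1) and (C2) imply. Write $d=km$ and suppose that $X=(X_1,\dots,X_k)$, where the $X_i$ are independent fields in $\R^m$. For $k=1$ this is no assumption, and $m=1$ means independent coordinates. Theorem \ref{Th:sets} states that
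\[
\eqref{H}\text{ holds if }\beta\ge m\text{ or }\dimh E<\beta H,\qquad
\eqref{P}\text{ holds if }\beta\ge m\text{ or }\Dim_{Hd}E<\beta H.
\]
When $\beta<m$, we prove that
\begin{equation}\label{jump}
\dimh X(E)\le\min\Big\{d,\ \frac{\dimh E}H+(m-\beta)\Big\lfloor\frac{\dimh E}{\beta H}\Big\rfloor\Big\}\quad\text{a.s.},
\end{equation}
and we bound $\dimp X(E)$ by a new dimension profile of $E$.

Both bounds are optimal. Theorem \ref{Th:sharp} provides a continuous $H$-SSSI field, not depending on $E$, which attains them. The only possible exceptions are the countably many $\beta$ at which the bounds for the given set jump. For $0<H<1$ we conclude that (C1) and (C2) imply both formulas for all analytic sets \emph{if and only if} $\beta\ge m$ or $\beta H>N$ (Corollary \ref{Co:iff}). For image measures, by contrast, the maximal inequality is unnecessary, and a measurable SSSI field needs no tail condition at all (Theorem \ref{Th:meas}).

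Section \ref{S:pre} collects facts on dimension profiles and defines the new one. Sections \ref{S:meas} and \ref{S:sets} deal with image measures and image sets. Section \ref{S:sharp} constructs the extremal field, and Section \ref{S:app} applies the results to stable fields.

All fields are jointly measurable on a complete probability space, and all sets $E$ are non-empty. The letters $K$ and $c$ denote positive constants whose values may change. We write $\osc(f,B)=\diam f(B)$, and $\mathcal N_r(F)$ for the least number of sets of diameter at most $r$ that cover $F$. A \emph{dyadic cube of level} $n\ge0$ is a set $Q=2^{-n}(z+[0,1)^N)$ with $z\in\mathbb Z^N$, and $|Q|=2^{-n}$.

\section{Preliminaries}\label{S:pre}

We refer to Mattila (1995) for the basic theory. In particular, $\dimp F$ is the infimum of $\sup_n\dimb F_n$ over countable covers of $F$ by bounded, or equivalently compact, sets $F_n$.

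\subsection{Dimensions of measures}

Let $\mu\neq0$ be a finite Borel measure on $\R^n$. For $a>0$ put $\psi_a(x)=\min\{1,\|x\|^{-a}\}$ and
\begin{equation}\label{F}
F_a^\mu(x,r)=\int\psi_a\Big(\frac{x-y}r\Big)\,\mu(dy)=a\int_1^\infty\mu(B(x,ur))\,u^{-a-1}\,du.
\end{equation}
Let $\underline e_a(\mu,x)$ and $\overline e_a(\mu,x)$ be the lower and upper limits of $\log F_a^\mu(x,r)/\log r$ as $r\to0$. They can be computed along any geometric sequence.

The $\mu$-essential infimum and supremum of $\overline e_a$ are the profiles $\Dim_a\mu$ and $\Dim_a^*\mu$. For $a=n$ these equal the lower and upper packing dimensions $\dimp\mu$ and $\dimp^*\mu$ (Falconer and Howroyd (1997)). By \eqref{F}, $\underline e_a$ is the minimum of $a$ and the lower local dimension. Its essential infimum and supremum are therefore $\min\{a,\dimh\mu\}$ and $\min\{a,\dimh^*\mu\}$ (Hu and Taylor (1994)). Finally, \eqref{F} and the differentiation theorem for measures give
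\begin{equation}\label{dens}
\nu\le\mu\quad\Longrightarrow\quad\inf_{r>0}\frac{F_a^\nu(x,r)}{F_a^\mu(x,r)}>0\quad\text{for $\nu$-a.e. }x.
\end{equation}

\subsection{Dimension profiles of sets}

For analytic $E\subset\R^N$, we have $\dimh E=\sup\dimh\mu$ and, by definition, $\Dim_aE=\sup\Dim_a\mu$. Both suprema are over finite measures with compact support in $E$. One always has $\Dim_aE\le\dimp E$.

Let $Z_a(\delta;F)$ be the infimum of $\iint\psi_a((s-t)/\delta)\,\mu(ds)\mu(dt)$ over finitely supported probability measures on $F$. Howroyd (2001) and Khoshnevisan and Xiao (2008, Theorem 1.1 and Section 2.4) proved that, for all $a>0$ and analytic $E$,
\begin{equation}\label{KX}
\Dim_aE=\inf\Big\{\sup_n\limsup_{\delta\to0}\frac{\log Z_a(\delta;F_n)}{\log\delta}:E\subset\bigcup_nF_n\Big\}.
\end{equation}

We need a version of this in terms of coverings. For a non-decreasing $\Phi:[0,\infty)\to(0,\infty)$, let $\mathcal H_\Phi(E)$ be the infimum of $\sum\Phi(|Q|)$ over covers of $E$ by dyadic cubes. If $\Phi$ is constant on $[0,\delta]$, where $0<\delta\le1$, then it suffices to use cubes with $|Q|>\delta/2$. The next lemma is a form of Frostman's lemma.

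\begin{lemma}\label{L:frost}
Let $E$ be bounded and let $\Phi$ be constant on $[0,\delta]$. There is a finitely supported probability measure $\mu$ on $E$ such that
\[
\iint\frac{\mu(ds)\mu(dt)}{\Phi(\|s-t\|)}\le\frac{K\log(2/\delta)}{\mathcal H_\Phi(E)},
\]
where $K$ depends only on $N$ and $\diam E$.
\end{lemma}

\begin{proof}
Choose $n_0$ with $\delta/2<2^{-n_0}\le\delta$. Apply the max-flow min-cut theorem to the forest of cubes of level at most $n_0$ that meet $E$. It gives a finitely supported probability measure on $E$ with $\mu(Q)\le\Phi(|Q|)/\mathcal H_\Phi(E)$ for all these cubes. The pairs with $2^{-n}<\|s-t\|\le2^{1-n}$ then contribute at most $K/\mathcal H_\Phi(E)$ for each $1\le n\le n_0$. So do the pairs at distance at most $2^{-n_0}$, and those at distance greater than $1$.
\end{proof}

From now on fix $H>0$ and positive integers $k,m$ with $d=km$. Put
\[
\Psi_\rho(h)=(1\vee h^H/\rho)^d.
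\]
Since $1/\Psi_\rho(\|x\|)=\psi_{Hd}(x/\rho^{1/H})$, Lemma \ref{L:frost} and \eqref{KX} yield the following.

\begin{lemma}\label{L:pieces}
If $E$ is analytic and $\gamma_0>H^{-1}\Dim_{Hd}E$, then $E$ is a countable union of bounded sets $F$ such that $\mathcal H_{\Psi_\rho}(F)\le K_F\,\rho^{-\gamma_0}$ for $0<\rho\le1$.
\end{lemma}

\subsection{A profile for heavy tails}

For $0<\beta\le m$, $0<r\le R\le1$ and $\lambda\ge1$, define
\begin{equation}\label{gauge}
\varphi^\beta_{r,R,\lambda}(h)=\min\{1,\ x^\beta,\ \lambda^{m-\beta}x^m\},\qquad x=\frac{h^H\vee(r/\lambda)}R.
\end{equation}
The third entry is the minimum when $x\le1/\lambda$. In particular, $\varphi^\beta_{r,R,\lambda}(0)=\lambda^{-\beta}(r/R)^m$. In the proofs, $r$ is the resolution in the range, $R$ is the size of an excursion of one block, and $\lambda$ is the H\"older constant of that block during the excursion.

Call $\Phi=\prod_{i=1}^k\varphi^\beta_{r,R_i,\lambda_i}$ an \emph{$(r,\gamma,L)$-gauge} if
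\[
r\le R_i\le1,\qquad1\le\lambda_i\le r^{-L},\qquad\prod_{i=1}^k(R_i/r)^m\ge r^{-\gamma}.
\]
Such a gauge is constant on $[0,r^{(L+1)/H}]$. For bounded $E$, let $\overline\Delta_\beta(E)$ be the infimum of all $\gamma\ge0$ with the following property: for every $L>0$ there is $\eta>0$ such that
\begin{equation}\label{small}
\mathcal H_\Phi(E)<r^\eta\quad\text{for all sufficiently small $r$ and all $(r,\gamma,L)$-gauges }\Phi.
\end{equation}
The property is vacuous for $\gamma>d$. For arbitrary $E$, put
\[
\Delta_\beta(E)=\inf\Big\{\sup_n\overline\Delta_\beta(F_n):E\subset\bigcup_nF_n,\ F_n\text{ bounded}\Big\}.
\]
Both quantities are non-increasing in $\beta$, because \eqref{gauge} is.

\begin{lemma}\label{L:compare}
Let $E$ be analytic. If $\beta=m$ or $\Dim_{Hd}E<\beta H$, then $\Delta_\beta(E)\le H^{-1}\Dim_{Hd}E$.
\end{lemma}

\begin{proof}
Take $\gamma_0>H^{-1}\Dim_{Hd}E$, with $\gamma_0\le\beta$ in the second case. Let $F$ be one of the sets in Lemma \ref{L:pieces}, and let $\Phi$ be an $(r,\gamma,L)$-gauge. We use the third entry in \eqref{gauge}. If $\beta=m$, it gives $\Phi\le r^\gamma\Psi_r$. In general, with $\lambda_*=\max_i\lambda_i$, it gives
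\[
\Phi(h)\le\prod_i\lambda_i^{-\beta}(r/R_i)^m(1\vee\lambda_ih^H/r)^m\le r^\gamma\lambda_*^{-\beta}\Psi_{r/\lambda_*}(h),
\]
so that $\mathcal H_\Phi(F)\le K_Fr^{\gamma-\gamma_0}\lambda_*^{\gamma_0-\beta}$. In both cases $\mathcal H_\Phi(F)\le K_Fr^{\gamma-\gamma_0}$. Hence $\overline\Delta_\beta(F)\le\gamma_0$.
\end{proof}

\section{Dimensions of the image measures}\label{S:meas}

We use the conditions of Shieh and Xiao (2010) in the following local form.
\begin{itemize}
\item[(C1)] For every $H_1\in(0,H)$ there is $K$ such that, for $t\in\R^N$, $0<h\le1$ and $u>0$,
\[
\P\Big\{\sup_{\|s-t\|\le h}\|X(s)-X(t)\|\ge h^{H_1}u\Big\}\le Ku^{-\beta}.
\]
\item[(C2)] For every $H_2>H$ there is $K$ such that, for $0<\|s-t\|\le1$ and $r>0$,
\[
\P\{\|X(s)-X(t)\|\le\|s-t\|^{H_2}r\}\le Kr^d.
\]
\end{itemize}

For measures, (C1) can be replaced by a much weaker condition. Let $w(t,h)$ be the least $u\ge0$ such that $\{s\in B(t,h):\|X(s)-X(t)\|>u\}$ occupies at most the fraction $2^{-N-2}$ of the volume of $B(t,h)$. This quantity is finite, and it is jointly measurable by Fubini's theorem. Define the random set
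\[
G=\Big\{t:\limsup_{n\to\infty}n^{-1}\log_2w(t,2^{-n})\le-H\Big\}.
\]
\begin{itemize}
\item[(C0)] $\P\{t\in G\}=1$ for every $t\in\R^N$.
\end{itemize}

\begin{proposition}\label{P:C0}
Condition \textup{(C0)} holds in each of the following cases:
\begin{itemize}
\item[\textup{(i)}] \textup{(C1)} holds with the supremum taken outside the probability, and with an exponent $\beta>0$ that may depend on $H_1$;
\item[\textup{(ii)}] $X$ is $H$-SSSI.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Markov's inequality gives
\[
\P\{w(t,h)>u\}\le2^{N+2}\sup_{\|s-t\|\le h}\P\{\|X(s)-X(t)\|>u\}.
\]
Take $h=2^{-n}$ and $u=h^{H_1-\ep}$, and apply the Borel--Cantelli lemma.

(ii) The mixed moments of the volumes that define $w(t,\cdot)$ depend only on the finite-dimensional distributions of $X(t+\cdot)-X(t)$. Hence the law of the sequence $(w(t,2^{-n}))_n$ does not depend on $t$, and
\[
\xi_n=\log_2^+\big(2^{nH}w(0,2^{-n})\big),\qquad n\ge0,
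\]
is stationary. A measurable function is approximately continuous almost everywhere. By Fubini's theorem, $w(t,2^{-n})\to0$ a.s.\ for some $t$, and hence for $t=0$. Thus $\xi_n\le nH$ for all large $n$.

That $\xi_n/n\to0$ is now an instance of the zero--one law of Tanny (1974); here is a proof. The sequence $W_n=\sup_{j\ge0}(\xi_{n+j}-jH)$ is finite and stationary, and $W_{n+1}-W_n\le H$. By the ergodic theorem, $W_n/n$ converges a.s.\ in $[-\infty,H]$. By stationarity, it tends to $0$ in probability. Since $0\le\xi_n\le W_n$, we get $\xi_n/n\to0$ a.s., which gives (C0).
\end{proof}

The next lemma rests on a pointwise inequality of the type used by Haj\l asz (1996).

\begin{lemma}\label{L:lusin}
For each sample function and each $H_1\in(0,H)$, the set $G$ is covered by countably many Borel sets on which $\|X(s)-X(t)\|\le K\|s-t\|^{H_1}$.
\end{lemma}

\begin{proof}
If $\|s-t\|\le h$, then $B(s,h)\cap B(t,h)$ contains a ball of radius $h/2$. The two exceptional sets in the definitions of $w(s,h)$ and $w(t,h)$ cannot cover this ball. Therefore
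\[
\|X(s)-X(t)\|\le w(s,h)+w(t,h).
\]
For each $p\geq1$, split $\{t:w(t,2^{-n})\le2^{-nH_1}\text{ for all }n\ge p\}$ into countably many Borel sets of diameter at most $2^{-p}$. These sets have the required properties.
\end{proof}

Write $\mu_X=\mu\circ X^{-1}$. The following theorem extends Theorems 3.8 and 3.12 of Shieh and Xiao (2010), to whom the lower bounds are due.

\begin{theorem}\label{Th:meas}
Suppose that \textup{(C0)} and \textup{(C2)} hold. For every finite Borel measure $\mu\ne0$ on $\R^N$,
\[
\dimh\mu_X=\min\Big\{d,\frac1H\dimh\mu\Big\},\qquad\dimp\mu_X=\frac1H\Dim_{Hd}\mu\qquad\text{a.s.}
\]
The same formulas hold for the starred dimensions. In particular, they hold for every $H$-SSSI field that satisfies \textup{(C2)}.
\end{theorem}

\begin{proof}
Let $e$ stand for either $\underline e$ or $\overline e$. It suffices to show that, almost surely,
\begin{equation}\label{exps}
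He_d(\mu_X,X(t))=e_{Hd}(\mu,t)\quad\text{for $\mu$-a.e. }t.
\end{equation}
Apply \eqref{dens} to the restrictions of $\mu$ to small cubes and to their images. This lets us assume that the support of $\mu$ has diameter at most $1$. Let $0<H_1<H<H_2$.

By (C0) and Fubini's theorem, $\mu$ is a.s.\ carried by $G$. Let $\nu$ be its restriction to one of the sets in Lemma \ref{L:lusin}. Since $\psi_{H_1d}\ge\psi_{Hd}$, \eqref{dens} gives, for $\nu$-a.e.\ $t$ and all $r$,
\[
F_d^{\mu_X}(X(t),r^{H_1})\ge cF_{Hd}^\nu(t,r)\ge c(t)F_{Hd}^\mu(t,r).
\]
Thus $H_1e_d(\mu_X,X(t))\le e_{Hd}(\mu,t)$ for $\mu$-a.e.\ $t$.

In the other direction, (C2) implies
\[
\P\{\|X(s)-X(t)\|\le ur^{H_2}\}\le Ku^{Hd/H_2}\psi_{Hd}((s-t)/r),\qquad u\ge1.
\]
By \eqref{F}, $\E F_d^{\mu_X}(X(t),r^{H_2})\le KF_{Hd}^\mu(t,r)$ for $t$ in the support of $\mu$. The Borel--Cantelli lemma shows that a.s.\ $F_d^{\mu_X}(X(t),2^{-nH_2})\le n^2F_{Hd}^\mu(t,2^{-n})$ for large $n$. Hence, by Fubini's theorem, a.s.\ $H_2e_d(\mu_X,X(t))\ge e_{Hd}(\mu,t)$ for $\mu$-a.e.\ $t$. Letting $H_1,H_2\to H$ proves \eqref{exps}.
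\end{proof}

\begin{corollary}\label{Co:mod}
Suppose that \textup{(C0)} and \textup{(C2)} hold, and let $E$ be analytic. Then the inequality $\ge$ holds in \eqref{H} and \eqref{P}. The modification $\widetilde X(t)=X(t)\mathbf 1_G(t)$ satisfies both formulas with equality.
\end{corollary}

\begin{proof}
If $\mu$ is supported in $E$, then every Borel set containing $X(E)$ carries $\mu_X$. Also, $\mu_{\widetilde X}=\mu_X$ a.s. So Theorem \ref{Th:meas} gives the lower bounds for both fields.

We have $\widetilde X(E)\subset X(E\cap G)\cup\{0\}$, so the Hausdorff upper bound follows from Lemma \ref{L:lusin}. Let $F$ be the intersection of a set from Lemma \ref{L:pieces} with one from Lemma \ref{L:lusin}. For each dyadic $Q$, the set $X(F\cap Q)$ is covered by $K\Psi_\rho(|Q|)$ sets of diameter $\rho^{H_1/H}$. Hence $\dimb X(F)\le\gamma_0H/H_1$, and the packing upper bound follows.
\end{proof}

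The field $\widetilde X$ need not be separable. For a separable field, and even for a continuous one, the times outside $G$ can enlarge the image. We turn to this problem next.

\section{Dimensions of the image sets}\label{S:sets}

In this section, $X=(X_1,\dots,X_k)$ is separable and satisfies (C1), and its $\R^m$-valued blocks are independent. Since (C1) is preserved when $\beta$ decreases, we assume in the two propositions that $\beta\le m$.

For a dyadic cube $Q$, let $Q^*$ be the open concentric cube of side $3|Q|$. By (C1), for every $\ep>0$,
\begin{equation}\label{tail}
\P\{\osc(X_i,Q^*)>u\}\le K_\ep|Q|^{\beta H-\ep}u^{-\beta}.
\end{equation}
In particular, $X$ is a.s.\ locally bounded. Put $D_i(Q)=1\wedge\osc(X_i,Q^*)$. These variables are monotone in $Q$. By separability, the families corresponding to different $i$ are independent. Integrating \eqref{tail} gives
\begin{equation}\label{mom}
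\E D_i(Q)^\theta\le K_\ep|Q|^{\theta H-\ep},\qquad0<\theta\le\beta.
\end{equation}

For bounded $E$, let $\Omega_a$ be the event that $\osc(X_i,Q^*)\le a$ for all $i$ and all dyadic $Q$ meeting $E$. Then $\P(\Omega_a)\to1$ as $a\to\infty$, and $X/a$ satisfies the same hypotheses as $X$. It is therefore enough to prove upper bounds on $\Omega_1$.

The first proof uses the covering by rectangles that is customary for anisotropic fields; compare Ayache, Roueff and Xiao (2009).

\begin{proposition}\label{P:upH}
The bound \eqref{jump} holds for every $E\subset\R^N$.
\end{proposition}

\begin{proof}
We may assume that $E$ is bounded. Put $\sigma=\dimh E$ and $q=\lfloor\sigma/(\beta H)\rfloor$. If $q\ge k$, the bound equals $d$. Otherwise take $\theta\in(\sigma/H-q\beta,\beta)$.

For a cube $Q$ meeting $E$, order the $D_i(Q)$ as $D_{(1)}\ge\dots\ge D_{(k)}$. On $\Omega_1$, the set $X(Q)$ is covered by $K\prod_{i\le q}(D_{(i)}/D_{(q+1)})^m$ balls of radius $D_{(q+1)}$. Its $(qm+\theta)$-dimensional Hausdorff content is thus at most
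\[
KD_{(1)}^m\cdots D_{(q)}^mD_{(q+1)}^\theta
\le K\sum_{i_1,\dots,i_{q+1}\text{ distinct}}D_{i_1}(Q)^\beta\cdots D_{i_q}(Q)^\beta D_{i_{q+1}}(Q)^\theta.
\]
This also holds if $D_{(q+1)}=0$, since $X(Q)$ then lies in a plane of dimension $qm$.

By independence and \eqref{mom}, the right-hand side has mean at most $K_\ep|Q|^{H(q\beta+\theta)-\ep}$. For small $\ep$ the exponent exceeds $\sigma$. Summing over suitable covers of $E$ shows that $X(E)$ has zero content a.s.\ on $\Omega_1$. Let $\theta\downarrow\sigma/H-q\beta$.
\end{proof}

For packing dimension we use several covers of $E$ at once. Each time $t$ is assigned to one of them according to the oscillations of $X$ near $t$.

\begin{proposition}\label{P:upP}
Let $0<\beta'<\beta$, or let $\beta'=\beta=m$. For every bounded $E$, $\dimb X(E)\le\overline\Delta_{\beta'}(E)$ a.s. Consequently, $\dimp X(E)\le\Delta_{\beta'}(E)$ a.s.\ for every $E\subset\R^N$.
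\end{proposition}

\begin{proof}
We may assume that $\overline\Delta_{\beta'}(E)<d$. Fix $\gamma\in(\overline\Delta_{\beta'}(E),d)$ and an integer $L\ge1$ with $L(\beta-\beta')\ge m-\beta$. Take $\eta$ from \eqref{small}, for the exponent $\beta'$. For large $n$, put
\[
r=2^{-n},\qquad\Lambda=r^{-L},\qquad M=2^{m\lceil n\gamma/m\rceil},\qquad\mathcal R=\{r,2r,4r,\dots,1\}.
\]
A \emph{type} is a pair $(R,\lambda)\in\mathcal R^k\times\{1,2,4,\dots,\Lambda\}^k$ with $\prod_i(R_i/r)^m=M$. There are at most $Kn^{2k}$ types. For each type, choose a deterministic cover $\mathcal U_{R,\lambda}$ of $E$, by dyadic cubes meeting $E$, such that
\begin{equation}\label{covers}
|Q|>\tfrac12r^{(L+1)/H}\quad(Q\in\mathcal U_{R,\lambda}),\qquad
\sum_{Q\in\mathcal U_{R,\lambda}}\prod_i\varphi^{\beta'}_{r,R_i,\lambda_i}(|Q|)<r^\eta.
\end{equation}

Let $\widehat D_i(Q)$ be the least element of $\mathcal R$ that is at least $D_i(Q)$. Given a type, put $T_i(Q)=\widehat D_i(Q)\wedge R_i$. Note that $T_i(Q)\le2D_i(Q)$ whenever $T_i(Q)>r$. Let $\mathcal A_i(Q)$ be the event that both of the following hold:
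\begin{itemize}
\item[(a)] if $\lambda_i<\Lambda$, then $T_i(Q)\le r\vee\lambda_i|Q|^H$;
\item[(b)] if $\lambda_i>1$ and $T_i(Q)=r$, then $D_i(Q')>\lambda_i|Q'|^H/4$ for some dyadic $Q'\supset Q$.
\end{itemize}
The variable $W_i(Q)=(T_i(Q)/R_i)^m\mathbf 1_{\mathcal A_i(Q)}$ depends only on $X_i$.

\smallskip
\emph{Step 1. For every $t$ there is a (random) type such that, for all $Q\ni t$, the events $\mathcal A_i(Q)$ occur and the vector $\widehat D(Q)$ is comparable with $R$ in the coordinatewise order.}

The vectors $\widehat D(Q)$, $Q\ni t$, form a chain in $\mathcal R^k$. Extend it to a maximal chain. Along the latter, $\prod_i(R_i/r)^m$ takes each of the values $1,2^m,\dots,2^{nd}$. Let $R$ be the element at which it equals $M$.

Let $\lambda_i$ be the least element of $\{1,2,4,\dots,\Lambda/2\}$ for which the inequality in (a) holds for all $Q\ni t$. If there is none, put $\lambda_i=\Lambda$. Then (a) holds. If $\lambda_i>1$, some $Q'\ni t$ has $T_i(Q')>r\vee(\lambda_i|Q'|^H/2)$. By monotonicity, $Q'$ contains every $Q\ni t$ with $T_i(Q)=r$. This gives (b).

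\smallskip
\emph{Step 2. For every type, every $Q$ and every $\ep>0$,}
\begin{equation}\label{EW}
\E W_i(Q)\le K_\ep|Q|^{-\ep}\varphi^{\beta'}_{r,R_i,\lambda_i}(|Q|).
\end{equation}

We drop the index $i$. Summing \eqref{tail} over the ancestors of $Q$ and using (b), we get
\[
\P(\mathcal A(Q)\cap\{T(Q)=r\})\le K_\ep|Q|^{-\ep}\lambda^{-\beta}.
\]
For $\lambda=1$ this is trivial. Since $\lambda^{-\beta}(r/R)^m\le\varphi^{\beta'}_{r,R,\lambda}(0)$, the contribution of $\{T(Q)=r\}$ satisfies \eqref{EW}.

Let $x$ be as in \eqref{gauge}, with $h=|Q|$. The contribution of $\{T(Q)>r\}$ is at most $1$. By \eqref{mom}, it is also at most
\[
\E\big[(T(Q)/R)^\beta;\,T(Q)>r\big]\le K_\ep|Q|^{-\ep}x^\beta.
\]
It remains to obtain the third entry of \eqref{gauge}. If $\lambda<\Lambda$, then (a) gives $T(Q)/R\le\lambda x$ on $\mathcal A(Q)$. We may then multiply the last bound by $(\lambda x)^{m-\beta}$, which replaces $x^\beta$ by $\lambda^{m-\beta}x^m\le\lambda^{m-\beta'}x^m$. If $\lambda=\Lambda$, then $x\ge r/\Lambda$, and the choice of $L$ gives
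\[
\Lambda^{m-\beta'}x^{m-\beta}\ge\Lambda^{\beta-\beta'}r^{m-\beta}\ge1.
\]
Thus $x^\beta\le\lambda^{m-\beta'}x^m$ in this case. Since $1\wedge x^\beta\le1\wedge x^{\beta'}$, \eqref{EW} follows.

\smallskip
\emph{Step 3.} Put
\[
\Sigma_n=\sum_{(R,\lambda)}\ \sum_{Q\in\mathcal U_{R,\lambda}}\ \prod_iW_i(Q).
\]
By independence, \eqref{covers} and \eqref{EW} with $\ep$ small, $\E\Sigma_n\le Kn^{2k}2^{-n\eta/2}$. Hence a.s.\ $\Sigma_n<1$ for all large $n$. Fix such an $n$ and work on $\Omega_1$.

For $t\in E$, take the type from Step 1 and a cube $Q\in\mathcal U_{R,\lambda}$ containing $t$. If $\widehat D(Q)\ge R$, then $\prod_iW_i(Q)=1$, which is impossible. So $\widehat D(Q)\le R$, and
\[
\mathcal N_r(X(Q))\le K\prod_i(\widehat D_i(Q)/r)^m=KM\prod_iW_i(Q).
\]
The cubes obtained in this way cover $E$. Therefore $\mathcal N_r(X(E))\le KM\Sigma_n\le Kr^{-\gamma}$, which proves the proposition.
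\end{proof}

\begin{theorem}\label{Th:sets}
Let $X$ be a separable field with independent $\R^m$-valued blocks; the case $m=d$ is allowed. Suppose that \textup{(C1)} holds with some $\beta>0$ and that \textup{(C2)} holds. Let $E\subset\R^N$ be analytic.
\begin{itemize}
\item[\textup{(i)}] If $\beta\ge m$ or $\dimh E<\beta H$, then $\dimh X(E)=\min\{d,H^{-1}\dimh E\}$ a.s.
\item[\textup{(ii)}] If $\beta\ge m$ or $\Dim_{Hd}E<\beta H$, then $\dimp X(E)=H^{-1}\Dim_{Hd}E$ a.s.
\end{itemize}
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition \ref{P:C0} and Corollary \ref{Co:mod}. If $\beta\ge m$, replace $\beta$ by $m$. Proposition \ref{P:upH} then gives (i). For (ii), apply Proposition \ref{P:upP} and Lemma \ref{L:compare}, with $\beta'=m$ if $\beta=m$, and with $H^{-1}\Dim_{Hd}E<\beta'<\beta$ otherwise.
\end{proof}

The case $\dimh E<\beta H$ of (i) is Theorem 4.9 of Shieh and Xiao (2010).

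\section{Optimality of the bounds}\label{S:sharp}

In this section $0<\beta<m$ and $0<H<\max\{1,1/\beta\}$. The restriction on $H$ is explained in Remark \ref{R:range}. The extremal field is a random series of bumps, a device used by Kaufman (2000) for Sobolev maps. Its amplitudes are governed by fractal percolation. The second moment method that we use for percolation is classical; see Hawkes (1981) and Lyons (1990).

\subsection{The extremal field}

Fix a continuous $\chi:\R^N\to[0,1]$ which equals $1$ on $[0,1]^N$, vanishes outside $(-1,2)^N$, and satisfies, for some $\kappa>\beta H$,
\begin{equation}\label{bump}
\int\osc(\chi,B(x,h))^\beta\,dx\le Kh^\kappa,\qquad0<h\le1.
\end{equation}
If $H<1$, a Lipschitz function will do. Otherwise $\beta H<1$. In that case compose the sup-norm distance to $[0,1]^N$ with a decreasing Cantor function, built on a self-similar subset of $[1/3,2/3]$ of dimension less than $1-\beta H$. For $Q=2^{-n}(z+[0,1)^N)$, put $\chi_Q(t)=\chi(2^nt-z)$.

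Declare all cubes of level $0$ \emph{alive}. Each child of an alive cube is alive with probability $2^{-\beta H}$, independently of the others. All remaining cubes are dead. Put $b(Q)=1$ if $Q$ is alive. If $Q$ is dead and has parent $Q'$, put $b(Q)=2^{-H}b(Q')$. Then $b$ does not increase along descending chains. Summing over the level of the last alive ancestor gives, for $Q$ of level $n$,
\begin{equation}\label{bmom}
\E b(Q)^\beta\le(n+1)2^{-\beta Hn}.
\end{equation}

Let the $\zeta_Q$ be uniform on $[-1,1]^m$ and let $U$ be uniform on $[0,1)^N$, all independent of each other and of the percolation. With $A=4/(1\wedge\beta)$, set
\[
f_n=\sum_{|Q|=2^{-n}}b(Q)\zeta_Q\chi_Q,\qquad f(t)=\sum_{n\ge0}(n+1)^{-A}f_n(t+U).
\]
The field $f$ is continuous, stationary, symmetric and bounded by a constant. Take independent copies $f_{j,l}$ of $f$, with shifts $U_{j,l}$, and an independent $V$ uniform on $[0,1)$. Define
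\begin{equation}\label{Y}
Y(t)=\sum_{l\ge1}\sum_{j\in\mathbb Z}l^{-A}2^{-(j+V)H}\big(f_{j,l}(2^{j+V}t)-f_{j,l}(0)\big).
\end{equation}

\begin{lemma}\label{L:Y}
The series \eqref{Y} converges locally uniformly a.s. The field $Y$ is $H$-SSSI, and $\E\osc(Y,B(t,h))^\beta\le Kh^{\beta H}$.
\end{lemma}

\begin{proof}
Let $2^{-n_0-1}<h\le2^{-n_0}\le1$. If $n\le n_0$, only boundedly many bumps of level $n$ meet $B(U,h)$. Averaging over $U$ and using \eqref{bump} and \eqref{bmom}, we obtain
\[
\E\osc(f_n,B(U,h))^\beta\le K(n+1)h^{\beta H}(2^nh)^{\kappa-\beta H}.
\]
If $n>n_0$, the cubes whose bumps meet $B(U,h)$ descend from boundedly many cubes of level $n_0$. The bumps of one level have bounded overlap and $b$ is monotone. Hence the same expectation is at most $K(n_0+1)h^{\beta H}$.

The functional $[\xi]=(\E|\xi|^\beta)^{1/(1\vee\beta)}$ is subadditive and homogeneous of degree $1\wedge\beta$. Summing the preceding bounds with the resulting weights $(n+1)^{-4}$ gives
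\[
[\osc(f,B(0,h))]\le Kh^{H(1\wedge\beta)}\log^{-2}(e/h).
\]
Now apply $[\,\cdot\,]$ to the supremum of the $(j,l)$ term of \eqref{Y} over a fixed ball. The result is at most $Kl^{-4}j^{-2}$ for $j<0$. Since $f$ is bounded, it is at most $Kl^{-4}2^{-jH(1\wedge\beta)}$ for $j\ge0$. This proves the convergence, and shows that $\E\osc(Y,B(0,1))^\beta<\infty$.

The increments are stationary because $f$ is stationary. Self-similarity follows by reindexing $j$, since $V+\log_2c$ is uniform modulo $1$ for each $c>0$. Scaling gives the last assertion.
\end{proof}

If $\beta<1$, we also consider the LePage series
\[
Z=\sum_{p\ge1}\Gamma_p^{-1/\beta}Y^{(p)}.
\]
Here the $\Gamma_p$ are the arrival times of a unit Poisson process, and the $Y^{(p)}$ are copies of $Y$, all independent. By Theorems 1.4.2 and 1.4.5 of Samorodnitsky and Taqqu (1994), $Z$ is symmetric $\beta$-stable, and $\sum_p\Gamma_p^{-1/\beta}\osc(Y^{(p)},B(0,h))$ is a finite positive $\beta$-stable variable. Hence $Z$ is continuous and $H$-SSSI, and it satisfies (C1) with $H_1=H$.

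Let $X^*=(X_1,\dots,X_k)$ consist of independent copies of $Y$ or, if $\beta<1$, alternatively of $Z$. In the latter case the notation below refers to the summand $Y^{(1)}$. Let $\mathcal G$ be generated by all the randomness other than the $\zeta_Q$ of these $k$ copies of $Y$. Given $\mathcal G$, the blocks are independent.

For block $i$, write $\tau_{i,j,l}(t)=2^{j+V_i}t+U_{i,j,l}$. Let $S_{i,j,l}^n$ be the set of $t$ such that $\tau_{i,j,l}(t)$ lies in an alive cube of level $n$ of the percolation with index $(i,j,l)$.

\begin{lemma}\label{L:two}
Fix $(i,j,l)$, and let $h=\|s-t\|$.
\begin{itemize}
\item[\textup{(i)}] Given all the variables $U$ and $V$, and with $p=2^{-\beta Hn}$,
\[
\P\{t\in S_{i,j,l}^n\}=p,\qquad\P\{s,t\in S_{i,j,l}^n\}\le Kp^2\min\{1,\,2^jh\vee2^{-n}\}^{-\beta H}.
\]
\item[\textup{(ii)}] Let $h>0$, and let $n\ge0$ be least with $2^{n+j}h\ge2\sqrt N$. If $Q$ has level $n$ and its closure contains $\tau_{i,j,l}(t)$, then
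\[
\P\{\|X_i(s)-X_i(t)\|\le r\mid\mathcal G\}\le\Xi_i\Big(\frac{l^A(n+1)^A\,r}{2^{-jH}b_{i,j,l}(Q)}\Big)^m.
\]
The $\Xi_i$ are independent and integrable, and are independent of all the percolations and shifts.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $n'\le n$ be the last level at which the two transformed points share a cube, with $n'=0$ if there is none. The joint probability is $p^22^{\beta Hn'}$. If $n'>0$, then $2^jh\le\sqrt N2^{-n'}$.

(ii) The function $\chi_Q$ equals $1$ at $\tau_{i,j,l}(t)$ and $0$ at $\tau_{i,j,l}(s)$. Condition on everything except the corresponding $\zeta_Q$, which has a bounded density. This gives the bound, with $\Xi_i=K$ for $Y$ and $\Xi_i=K\Gamma_1^{m/\beta}$ for $Z$.
\end{proof}

In (ii), take $l=1$ and the least $j$ with $2^jh\ge2\sqrt N$. Then $n=0$ and $b(Q)=1$, so
\begin{equation}\label{sb}
\P\{\|X_i(s)-X_i(t)\|\le r\mid\mathcal G\}\le K\Xi_i(r/h^H)^m.
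\end{equation}
Thus $X^*$ satisfies (C1) and (C2), even with $H_1=H_2=H$.

\subsection{Lower bounds for the dimensions}

\begin{proposition}\label{P:lowH}
Let $q\in\{0,\dots,k\}$ and $0\le\theta\le d-qm$, and put $g(h)=h^{-H\theta}\log^{Ad}(e/h)$. Suppose that a compact set $E$ of diameter at most $1$ carries a probability measure $\mu$ with
\[
I=\iint g(\|s-t\|)\,\|s-t\|^{-q\beta H}\,\mu(ds)\mu(dt)<\infty.
\]
Then $\dimh X^*(E)\ge qm+\theta$ a.s.
\end{proposition}

\begin{proof}
Condition on all the variables $U$ and $V$. Let $\nu_l^n$ be $2^{q\beta Hn}$ times the restriction of $\mu$ to $\bigcap_{i\le q}S_{i,0,l}^n$. This is a measure-valued martingale in $n$, whose total mass is bounded in $L^2$ by Lemma \ref{L:two}(i). Its a.s.\ weak limit $\nu_l$ satisfies
\[
\E\nu_l(E)=1,\qquad\E\nu_l(E)^2\le\E\iint g(\|s-t\|)\,\nu_l(ds)\nu_l(dt)\le KI.
\]
The last inequality uses lower semicontinuity and Fatou's lemma. Hence $\P\{\nu_l\ne0\}\ge1/(KI)$. The $\nu_l$ are independent, so a.s.\ one of them is non-zero. They are also $\mathcal G$-measurable.

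If $t$ is in the support of $\nu_l$ and $i\le q$, then $\tau_{i,0,l}(t)$ lies in the closure of an alive cube of every level. Use Lemma \ref{L:two}(ii) for these blocks and \eqref{sb} for the others. For $s\neq t$ in the support, and $h=\|s-t\|$, we get
\begin{align*}
\P\{\|X^*(s)-X^*(t)\|\le r\mid\mathcal G\}
&\le K_l\log^{Ad}(e/h)\,r^{qm}\min\{1,r/h^H\}^{d-qm}\\
&\le K_l\,g(h)\,r^{qm+\theta},
\end{align*}
where $K_l$ is finite and $\mathcal G$-measurable. For $0<\gamma<qm+\theta$, the conditional mean of $\|X^*(s)-X^*(t)\|^{-\gamma}$ is therefore at most $K_l'g(h)$. So the image of $\nu_l$ has finite $\gamma$-energy a.s., and the result follows.
\end{proof}

\begin{proposition}\label{P:lowP}
For bounded $E$, $\dimb X^*(E)\ge\overline\Delta_\beta(E)$ a.s. For analytic $E$, $\dimp X^*(E)\ge\Delta_\beta(E)$ a.s.
\end{proposition}

\begin{proof}
Let $0\le\gamma<\overline\Delta_\beta(E)$ and $\ep>0$. For some $L$, there are a sequence of values $r\to0$ and $(r,\gamma,L)$-gauges $\Phi=\prod_i\varphi_i$ with $\mathcal H_\Phi(E)\ge r^\ep$. For small $r$ in this sequence, Lemma \ref{L:frost} gives a finitely supported probability measure $\mu$ on $E$ with
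\[
I=\iint\frac{\mu(ds)\mu(dt)}{\Phi(\|s-t\|)}\le r^{-2\ep}.
\]
Let $R_i,\lambda_i$ be the parameters of $\varphi_i$, and put
\[
u_i(h)=\min\Big\{1,\ \frac{h^H}{R_i}\vee\frac1{\lambda_i}\Big\}^\beta,\qquad
v_i(h)=\min\Big\{1,\ \frac r{R_i\wedge\lambda_ih^H}\Big\}^m.
\]
Checking the cases $h^H\ge R_i/\lambda_i$ and $h^H<R_i/\lambda_i$ in \eqref{gauge} gives
\begin{equation}\label{uv}
\frac{v_i}{u_i}=\frac{(r/R_i)^m}{\varphi_i},\qquad u_i\ge\varphi_i.
\end{equation}

Set $j_i=\lceil H^{-1}\log_2(1/R_i)\rceil$ and $n_i=\lceil H^{-1}\log_2\lambda_i\rceil$. Let $\nu_l$ be $\prod_i2^{\beta Hn_i}$ times the restriction of $\mu$ to $\bigcap_iS_{i,j_i,l}^{n_i}$. Condition on all the variables $U$ and $V$. By Lemma \ref{L:two}(i) and \eqref{uv},
\[
\E\nu_l(E)=1,\qquad\E\nu_l(E)^2\le K\iint\frac{\mu(ds)\mu(dt)}{\prod_iu_i(\|s-t\|)}\le KI.
\]
The Paley--Zygmund inequality gives $\P\{\nu_l(E)\ge1/2\}\ge cr^{2\ep}$. By independence, with probability tending to $1$, some $l\le r^{-3\ep}$ has $\nu_l(E)\ge1/2$.

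Next let $t\in S_{i,j_i,l}^{n_i}$ and $h=\|s-t\|$, with $h^H\ge r/\lambda_i$. In Lemma \ref{L:two}(ii), take for $Q$ the cube containing $\tau_{i,j_i,l}(t)$. Then $n+1\le K|\log r|$ and $b(Q)\ge2^{-H(n-n_i)^+}$. If $n>n_i$, minimality of $n$ gives $2^{n+j_i}h<4\sqrt N$. Whether or not $n>n_i$, it follows that $2^{-j_iH}b(Q)\ge c(R_i\wedge\lambda_ih^H)$. Hence
\[
\P\{\|X_i(s)-X_i(t)\|\le r\mid\mathcal G\}\le K(1+\Xi_i)(l\,|\log r|)^{Am}v_i(h).
\]
This also holds for $h^H<r/\lambda_i$, where $v_i(h)=1$.

Let $J_l$ be the $\nu_l\otimes\nu_l$-measure of $\{(s,t):\|X^*(s)-X^*(t)\|\le r\}$. By Lemma \ref{L:two}(i) and \eqref{uv},
\[
\E J_l\le K(l\,|\log r|)^{Ad}\iint\prod_i\frac{v_i(\|s-t\|)}{u_i(\|s-t\|)}\,\mu(ds)\mu(dt)\le K(l\,|\log r|)^{Ad}r^\gamma I.
\]
By Markov's inequality, with probability tending to $1$, $J_l\le r^{\gamma-(3Ad+6)\ep}$ for all $l\le r^{-3\ep}$. The Cauchy--Schwarz inequality gives $\mathcal N_r(X^*(E))\,J_l\ge\nu_l(E)^2$. Thus, almost surely,
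\[
\mathcal N_r(X^*(E))\ge\tfrac14r^{-\gamma+(3Ad+6)\ep}
\]
for infinitely many $r$ in the sequence. This proves the first assertion.

For the second we use a standard Baire category argument. Write $E=\pi(\mathbb N^{\mathbb N})$ with $\pi$ continuous, and let $0\le\gamma<\Delta_\beta(E)$. Call a set \emph{small} if it is covered by countably many bounded sets with $\overline\Delta_\beta\le\gamma$. Remove from $\mathbb N^{\mathbb N}$ all basic open sets with small image. The remainder $C$ is closed and non-empty.

If a basic open set $O$ meets $C$, then $\pi(O\cap C)$ is not small. By the first assertion, almost surely, each of the countably many sets $X^*(\pi(O\cap C))$ has a bounded subset of upper box dimension at least $\gamma$. Suppose that compact sets $F_n$ cover $X^*(E)$. Since $X^*\circ\pi$ is continuous, Baire's theorem on $C$ shows that some $F_n$ contains one of the sets $X^*(\pi(O\cap C))$. Hence $\dimp X^*(E)\ge\gamma$.
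\end{proof}

\subsection{The optimal bounds and the threshold}

We use the following standard sets. For $S\subset\mathbb N$ with infinite complement, let $E_S$ be the compact set of points whose coordinates have the form $\sum_{n\in S}\delta_n2^{-n}$, with $\delta_n\in\{0,1\}$. Put $G_S(n)=N\,\#(S\cap[1,n])$. The natural measure on $E_S$ gives mass at most $2^{-G_S(n)}$ to each cube of level $n$. The Hausdorff and packing dimensions of $E_S$ are the lower and upper limits of $G_S(n)/n$.

\begin{theorem}\label{Th:sharp}
Let $0<\beta<m$ and $0<H<\max\{1,1/\beta\}$. There is a continuous $H$-SSSI field $X^*$, with independent identically distributed $\R^m$-valued blocks, which satisfies \textup{(C1)} and \textup{(C2)} with $H_1=H_2=H$ and has the following properties.
\begin{itemize}
\item[\textup{(i)}] Equality holds in \eqref{jump} for every analytic $E$ such that $\dimh E/(\beta H)$ is not a positive integer. For every $\sigma\in[0,N)$, equality holds for some compact set of Hausdorff dimension $\sigma$.
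\item[\textup{(ii)}] For every analytic $E$,
\[
\Delta_\beta(E)\le\dimp X^*(E)\le\lim_{\beta'\uparrow\beta}\Delta_{\beta'}(E)\qquad\text{a.s.}
\]
The upper bound is valid for every field considered in Section \ref{S:sets}. For a given $E$, the two bounds agree for all but countably many $\beta$.
\end{itemize}
If $\beta<1$, then $X^*$ can be chosen symmetric $\beta$-stable.
\end{theorem}

\begin{proof}
Part (ii) follows from Propositions \ref{P:upP} and \ref{P:lowP} and the monotonicity of $\Delta_\beta$.

For (i), let $\sigma=\dimh E$, which we may assume positive, and put $q=\min\{k,\lfloor\sigma/(\beta H)\rfloor\}$. If $\sigma/(\beta H)$ is not an integer, then $q\beta H<\sigma$. By Frostman's lemma, Proposition \ref{P:lowH} applies to a compact subset of $E$ for every $\theta\in[0,d-qm]$ with $\theta<\sigma/H-q\beta$. This gives equality in \eqref{jump}.

If $\sigma<N$ is a positive multiple of $\beta H$, choose $S$ with $G_S(n)=\sigma n+\sqrt n+O(1)$. Apply Proposition \ref{P:lowH}, with $\theta=0$, to the natural measure on a small piece of $E_S$.
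\end{proof}

\begin{remark}\label{R:range}
No field satisfies (C1) and (C2) when $H>\max\{1,1/\beta\}$. Indeed, choose $p<1\wedge\beta$ and $H_1<H$ with $pH_1>1$. Splitting a segment into $n$ parts gives $\E\|X(t)-X(0)\|^p\le Kn^{1-pH_1}\to0$, which contradicts (C2). So the theorem omits only the boundary value of $H$.
\end{remark}

The next example shows that the hypothesis $\dimh E<\beta H$, which suffices for \eqref{H}, does not suffice for \eqref{P}.

\begin{example}\label{Ex:zero}
Suppose that $\beta H<\sigma<\min\{N,mH\}$. Choose integers $a_1<b_1<a_2<\cdots$ whose successive ratios tend to infinity. Let $S\subset\bigcup_j(a_j,b_j]$ have $\lfloor\sigma(n-a_j)/N\rfloor$ elements in $(a_j,n]$ for $a_j<n\le b_j$. Then $\dimh E_S=0$ and $\dimp E_S=\sigma$. For every $j$, the natural measure satisfies
\[
\mu(Q)\le K2^{\sigma a_j}(|Q|\vee2^{-b_j})^\sigma.
\]

Fix $L$ with $L(\sigma/H-\beta)\ge m$, and define $r$ by $r^{L+1}=2^{-Hb_j}$. Take $(R_1,\lambda_1)=(1,r^{-L})$, and $(R_i,\lambda_i)=(r,1)$ for $i>1$. This defines an $(r,m,L)$-gauge $\Phi$. For $h\le1$, put $x=(h\vee2^{-b_j})^H$. Then $\Phi(h)=x^\beta$ if $x\ge r^L$, and $\Phi(h)\ge r^mx^\beta$ otherwise. In both cases $\Phi(h)\ge x^{\sigma/H}$.

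Every bounded $F$ of positive outer $\mu$-measure therefore has $\mathcal H_\Phi(F)\ge c2^{-\sigma a_j}=r^{o(1)}$. Hence $\Delta_\beta(E_S)\ge m$, and
\[
\dimp X^*(E_S)\ge m>\sigma/H\ge H^{-1}\Dim_{Hd}E_S\qquad\text{a.s.}
\]
\end{example}

\begin{corollary}\label{Co:iff}
Let $0<H<1$, and let $\beta>0$ be arbitrary. Formulas \eqref{H} and \eqref{P} both hold for all fields as in Theorem \ref{Th:sets} and all analytic sets if and only if $\beta\ge m$ or $\beta H>N$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{Th:sets}. Let $\beta<m$. If $\beta H<N$, take a compact $E$ with $\beta H<\dimh E=\dimp E<mH$. Proposition \ref{P:lowH}, with $q=1$ and $\theta=0$, gives $\dimp X^*(E)\ge\dimh X^*(E)\ge m$. So both formulas fail.

Now let $\beta H=N$, so that $\beta>N$. Take a Lipschitz curve $y:\R\to\R^m$ which vanishes on $(-\infty,0]$ and tends to $0$ at infinity. We require that, for every $n$, it visits all of $2^{-n}\mathbb Z^m\cap[0,1/n]^m$ after time $n^2$. The function $g(t)=y(-\log_2\|t\|)$, with $g(0)=0$, is bounded and continuous, and
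\[
\int\osc(g,B(x,h))^\beta\,dx\le K\int\min\{1,h/\|x\|\}^\beta\,dx=Kh^{\beta H}.
\]
Let $B_H$ be fractional Brownian motion in $\R^d$, and let $t_1,t_2,\dots$ be uniform on $[0,1]^N$, all independent. Put
\[
X(t)=B_H(t)+\Big(\sum_{j\ge1}2^{-j}g(t-t_j),0,\dots,0\Big).
\]
This field is continuous, has independent blocks, and satisfies (C2). By Minkowski's inequality, $\E\osc(X,B(t,h))^\beta\le Kh^{\beta H}$, so (C1) holds.

The same bound holds for $X_1-2^{-j}g(\cdot-t_j)$, which is independent of $t_j$. Its oscillation on $B(t_j,2^{-n^2})$ is thus a.s.\ $o(2^{-n})$. By the choice of $y$, the image under $X_1$ of every ball centered at $t_j$ has upper box dimension $m$. The $t_j$ are dense in $[0,1]^N$, so Baire's theorem gives $\dimp X([0,1]^N)\ge m>N/H$. Hence \eqref{P} fails.
\end{proof}

\section{Applications}\label{S:app}

Let $X_0$ be a real, symmetric $\alpha$-stable, $H$-SSSI field on $\R^N$, where $0<\alpha<2$. Assume that it is non-degenerate, in the sense that the scale parameter of $X_0(t)$ is bounded away from zero on the unit sphere. Let the $d$ coordinates of $X$ be independent copies of $X_0$.

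Theorem 5.3 of Shieh and Xiao (2010) assumes locally bounded paths. It gives the formulas for image measures, and \eqref{H} when $\dimh E<\alpha H$. We can now say the following.

\begin{theorem}\label{Th:stable}
\textup{(i)} The conclusions of Theorem \ref{Th:meas} hold for $X$, with no assumption on its paths.

\textup{(ii)} Suppose that $X$ is separable and locally bounded, and let $E$ be analytic. If $\alpha\ge1$, then \eqref{H} and \eqref{P} hold. If $\alpha<1$, they hold when $\dimh E<\alpha H$ and when $\Dim_{Hd}E<\alpha H$, respectively.

\textup{(iii)} For all $N$ and $d$, all $\alpha<1$ and all $0<H<1/\alpha$, there is such a field with continuous paths for which
\[
\dimh X(E)=\min\Big\{d,\ \frac{\dimh E}H+(1-\alpha)\Big\lfloor\frac{\dimh E}{\alpha H}\Big\rfloor\Big\}\qquad\text{a.s.}
\]
whenever $E$ is analytic and $\dimh E/(\alpha H)$ is not a positive integer. No field in \textup{(ii)} has a larger value. For this field, both \eqref{H} and \eqref{P} fail for some compact set.
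\end{theorem}

\begin{proof}
The normalized increments have uniformly bounded densities, so (C2) holds. Part (i) follows from Theorem \ref{Th:meas}.

The supremum of a bounded separable symmetric $\alpha$-stable process has a tail of order $O(u^{-\alpha})$; see Lemma 5.1 of Shieh and Xiao (2010). By scaling, (C1) holds with $\beta=\alpha$. So (ii) is Theorem \ref{Th:sets} with $m=1$.

The first two assertions of (iii) follow from Theorem \ref{Th:sharp} and Proposition \ref{P:upH}. For the last, take a compact set with $\alpha H<\dimh E=\dimp E<H$, as in the proof of Corollary \ref{Co:iff}.
\end{proof}

For instance, let $N=1$, $d=3$ and $\alpha=H=3/5$. Then the process in (iii) maps $[0,1]$ onto a curve of Hausdorff dimension $37/15$, whereas $1/H=5/3$.

\begin{example}[Linear fractional stable motion]
If $1/\alpha<H<1$, linear fractional stable motion is continuous, but its uniform H\"older exponent is only $H-1/\alpha$. Theorem \ref{Th:stable}(ii) nevertheless gives $\dimp X(E)=H^{-1}\Dim_{Hd}E$ a.s.\ for every analytic $E\subset\R$.

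If $H<1/\alpha$, the paths are unbounded on every interval. The same is true, for $N\ge2$ and $0<H<1$, of the field
\[
\int_{\R^N}\big(\|t-s\|^{H-N/\alpha}-\|s\|^{H-N/\alpha}\big)\,M_\alpha(ds),
\]
where $M_\alpha$ is a symmetric $\alpha$-stable random measure with Lebesgue control measure. These cases are outside the scope of Shieh and Xiao (2010); see their Example 5.4. Theorem \ref{Th:stable}(i) determines the Hausdorff and packing dimensions of the image of each finite measure under any of their measurable versions.
\end{example}

\begin{thebibliography}{99}
\bibitem{An} Angelini, N. (2026). Packing intermediate dimensions of measures and applications. arXiv:2610.18929.
\bibitem{ARX} Ayache, A., Roueff, F. and Xiao, Y. (2009). Linear fractional stable sheets: wavelet expansion and sample path properties. \emph{Stochastic Process. Appl.} \textbf{119}, 1168--1197.
\bibitem{Ba} Balka, R. (2016). Packing dimension of images and graphs of Gaussian random fields with drift. arXiv:1610.06474.
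\bibitem{Bu} Burrell, S.A. (2020). Dimensions of fractional Brownian images. arXiv:2002.03659.
\bibitem{Fa} Falconer, K.J. (2017). A capacity approach to box and packing dimensions of projections and other images. arXiv:1711.05316.
\bibitem{FH} Falconer, K.J. and Howroyd, J.D. (1997). Packing dimensions of projections and dimension profiles. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{121}, 269--286.
\bibitem{Haj} Haj\l asz, P. (1996). Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.} \textbf{5}, 403--415.
\bibitem{Haw} Hawkes, J. (1981). Trees generated by a simple branching process. \emph{J. London Math. Soc. (2)} \textbf{24}, 373--384.
\bibitem{Ho} Howroyd, J.D. (2001). Box and packing dimensions of projections and dimension profiles. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{130}, 135--160.
\bibitem{HT} Hu, X. and Taylor, S.J. (1994). Fractal properties of products and projections of measures in $\R^d$. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{115}, 527--544.
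\bibitem{Kah} Kahane, J.-P. (1985). \emph{Some Random Series of Functions}, 2nd ed. Cambridge Univ. Press.
\bibitem{Kau} Kaufman, R. (2000). Sobolev spaces, dimension, and random series. \emph{Proc. Amer. Math. Soc.} \textbf{128}, 427--431.
\bibitem{KSX} Khoshnevisan, D., Schilling, R.L. and Xiao, Y. (2012). Packing dimension profiles and L\'evy processes. \emph{Bull. London Math. Soc.} \textbf{44}, 931--943.
\bibitem{KhX} Khoshnevisan, D. and Xiao, Y. (2008). Packing-dimension profiles and fractional Brownian motion. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{145}, 205--213.
\bibitem{Ly} Lyons, R. (1990). Random walks and percolation on trees. \emph{Ann. Probab.} \textbf{18}, 931--958.
\bibitem{Ma} Mattila, P. (1995). \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge Univ. Press.
\bibitem{ST} Samorodnitsky, G. and Taqqu, M.S. (1994). \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall.
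\bibitem{SX} Shieh, N.-R. and Xiao, Y. (2010). Hausdorff and packing dimensions of the images of random fields. \emph{Bernoulli} \textbf{16}, 926--952.
\bibitem{Ta} Tanny, D. (1974). A zero-one law for stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{30}, 139--148.
\bibitem{Xi} Xiao, Y. (1997). Packing dimension of the image of fractional Brownian motion. \emph{Statist. Probab. Lett.} \textbf{33}, 379--387.
\end{thebibliography}

\end{document}
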